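\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,url}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\sq}{\mathbf{1}_{\square}}
\newcommand{\hol}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of universality for modular forms in the level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Kowalski's universality theorem for
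  primitive cusp forms of weight $2$ and prime level, and of the limit
  theorem behind it. Beyond the standard properties of these forms,
  the only arithmetic inputs are Eichler's trace formula and the Prime
  Number Theorem without error term.
\end{abstract}

\maketitle

\section{Introduction}

Voronin~\cite{voronin} discovered that the vertical translates of the
Riemann zeta function come arbitrarily close to every zero-free
holomorphic function on a small disc around $3/4$.
Bagchi~\cite{bagchi} derived this from two facts: the translates
converge in law to a random Euler product, and the law of this product
has large support. Kowalski~\cite{kow} established both facts for a
family of modular forms of growing level, with the following
consequence.

\begin{theorem}[Kowalski]\label{th-main}
  For a prime $q\geq 17$, write $S_2(q)^*$ for the set of primitive
  cusp forms of weight $2$ on $\Gamma_0(q)$, and normalize their
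  $L$-functions $L(f,s)=\sum\lambda_f(n)n^{-s}$ to have critical line
  $\Reel(s)=1/2$. Let $0<r<1/4$ and $D=\{s : |s-3/4|<r\}$. Suppose that
  $\varphi$ is continuous on $\bar D$, holomorphic and zero-free in
  $D$, and positive on $D\cap\Rr$. Then, for every $\eps>0$,
  $$
  \liminf_{q\to+\infty}\frac{1}{|S_2(q)^*|}
  \Bigl|\Bigl\{f\in S_2(q)^* :
  \max_{s\in\bar D}|L(f,s)-\varphi(s)|<\eps\Bigr\}\Bigr|>0.
  $$
\end{theorem}

The proof in~\cite{kow}, the only earlier one known to us, imports
three substantial results: a second moment estimate of Kowalski and
Michel~\cite[Prop.~5]{km}, the limit law for $L(\mathrm{Sym}^2f,1)$ of
Cogdell and Michel~\cite[Cor.~1.16]{cm}, and Bagchi's density
lemma~\cite[Lemma~5.2.10]{bagchi}. This note keeps Bagchi's two steps,
but gives a shorter proof that quotes none of these results. There are
three simplifications.

\begin{itemize}
\item \emph{The $L$-functions are never approximated in the critical
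    strip.} A first moment bound on compact sets gives tightness. Any
  limit is then recognized in the region of absolute convergence, and
  is determined by analytic continuation. This removes the random
  Dirichlet series, the Rademacher--Menchov Theorem, the bounds on
  vertical lines, the smoothing and the contour shifts
  of~\cite[\S3]{kow}.
\item \emph{There are no weights to remove.} The moment bound that we
  need follows in a few lines, for the uniform measure, from Hecke's
  integral and a crude estimate in the trace formula.
\item \emph{The density lemma is proved directly.} Lagrange
  interpolation and Liouville's Theorem take the place of the theory of
  entire functions of exponential type. Since Hecke eigenvalues range
  over an interval, which is convex, no rearrangement or rounding
  argument is needed.
\end{itemize}

Several of the ideas have precedents. Tightness, which~\cite{kow}
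deliberately avoids, already occurs in Bagchi's work. The way we use it
is borrowed from the theory of random analytic functions; see
Shirai~\cite[Prop.~2.5]{shirai} and Bordenave, Chafa\"i and
Garc\'ia-Zelada~\cite{bcg}. The option of working with the uniform
measure is mentioned in~\cite[Remark~2.3]{kow}. The resulting local
laws are those of Serre~\cite{serre} and
Conrey--Duke--Farmer~\cite{cdf}; see also Brumer~\cite{brumer} for
unweighted averages over this family, and Mine~\cite{mine} for the
distribution of values at one point.

Separating a convex set by a linear form is the usual start of a
density lemma, and Andersson~\cite[\S3.3]{andersson} points out that
the rounding step is superfluous for coefficients in a disc. The
arguments closest to ours that we know are those of
Bayart~\cite[\S\S2--3]{bayart}, who uses Markov's inequality and the
Prime Number Theorem with error term, and of Ghosh~\cite{ghosh}, who
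combines convexity with a Laurent expansion over function fields. Our
Lemma~\ref{lm-decay} is an elementary substitute for the theorem of
Bernstein used by Bagchi, and the Laplace transform argument that
follows it is classical (Borel, P\'olya).

Section~\ref{sec-steps} states the two steps and deduces
Theorem~\ref{th-main}. They are proved in Sections~\ref{sec-limit}
and~\ref{sec-support}. Section~\ref{sec-general} shows that the same
proof gives the harmonically weighted limit theorem of~\cite{kow}.

\subsection*{Notation.}

The letters $p$ and $q$ denote primes, with $q\geq 17$. Constants
implied by $\ll$ and $O(\cdot)$ never depend on $q$ or $f$. We write
$\tau(n)$ and $\sigma_1(n)$ for the number and the sum of the divisors
of $n$, and $\sq$ for the indicator function of the squares. We denote
by $\hol$ the space of holomorphic functions on the half-plane
$\Reel(s)>1/2$, which is a Polish space for locally uniform
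convergence. Once a disc $D$ is fixed, $\|\cdot\|$ is the supremum norm
on $\bar D$.

\section{Equidistribution and universality for the uniform measure}
\label{sec-steps}

\textbf{Step 1.} (Equidistribution) Let $\proba_q$ and $\expect_q$
refer to the \emph{uniform} probability measure on $S_2(q)^*$. The
Chebyshev polynomials $U_\nu$, defined by
$\sum_{\nu\geq0}U_\nu(t)z^\nu=(1-tz+z^2)^{-1}$, are orthonormal for the
Sato--Tate measure $\mu_{ST}=\frac{1}{2\pi}\sqrt{4-t^2}\,dt$ on
$[-2,2]$. Hence the measure
$$
\mu_p=\Bigl(\sum_{j\geq0}p^{-j}U_{2j}(t)\Bigr)\mu_{ST}
=\frac{1+1/p}{(1+1/p)^2-t^2/p}\,\mu_{ST}
$$
satisfies
\begin{equation}\label{eq-moments}
  \int U_\nu\,d\mu_p=\sq(p^\nu)p^{-\nu/2}\qquad(\nu\geq0).
\end{equation}
In particular, it is a probability measure with mean $0$ and support
$[-2,2]$. Let $Y=(Y_p)_p$ be a sequence of independent random variables
with laws $\mu_p$. It takes values in the compact metrizable space
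$\Omega=\prod_p[-2,2]$. For $x\in\Omega$, put
$$
Z(x,s)=\prod_p(1-x_pp^{-s}+p^{-2s})^{-1}
$$
whenever the product converges.

\begin{theorem}[Limit theorem]\label{th-limit}
  The product $Z(Y,\cdot)$ converges almost surely in $\hol$. As
  $q\to+\infty$, the $\hol$-valued random variables
  $f\mapsto L(f,\cdot)$ converge in law to $Z(Y,\cdot)$.
\end{theorem}

\textbf{Step 2.} (Support) The random product approximates each
admissible function with positive probability.

\begin{theorem}\label{th-support}
  Let $D$ be an open disc with real center whose closure lies in the
  strip $1/2<\Reel(s)<1$. Let $\varphi$ be continuous on $\bar D$,
  holomorphic and zero-free in $D$, and positive on $D\cap\Rr$. Then
  $\proba(\|Z(Y,\cdot)-\varphi\|<\eps)>0$ for every $\eps>0$.
\end{theorem}

\textbf{Step 3.} (Conclusion) The set of $F\in\hol$ with
$\|F-\varphi\|<\eps$ is open. By the Portmanteau
Theorem~\cite[Th.~2.1]{bill} and the two results above,
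$$
\liminf_{q\to+\infty}\proba_q(\|L(f,\cdot)-\varphi\|<\eps)
\geq\proba(\|Z(Y,\cdot)-\varphi\|<\eps)>0,
$$
which is Theorem~\ref{th-main}.

\section{Proof of Theorem~\ref{th-limit}}\label{sec-limit}

We first dispose of the convergence of the product. For
$t=2\cos\theta\in[-2,2]$ and $\Reel(s)>1/2$, a logarithm of
$(1-tp^{-s}+p^{-2s})^{-1}$ is
\begin{equation}\label{eq-log}
  \ell_p(t,s)=\sum_{k\geq1}\frac{2\cos k\theta}{kp^{ks}}
  =tp^{-s}+O(p^{-2\Reel(s)}),
\end{equation}
with an absolute implied constant. For $\sigma>1/2$, the variables
$Y_pp^{-\sigma}$ are independent and centered, with summable variances,
so their sum converges almost surely by Kolmogorov's Theorem. Apply
this to all rational $\sigma>1/2$. A Dirichlet series that converges at
$\sigma$ converges locally uniformly for $\Reel(s)>\sigma$, so
$\sum_p\ell_p(Y_p,\cdot)$ converges almost surely in $\hol$. Its
exponential is $Z(Y,\cdot)$.

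We will use the following standard properties of a form
$f(z)=\sum\lambda_f(n)\sqrt n\,e^{2\pi inz}$ in $S_2(q)^*$
(see~\cite[Ch.~14]{ik}). The $\lambda_f(n)$ are real, with
$|\lambda_f(n)|\leq\tau(n)$ and $|\lambda_f(q)|=q^{-1/2}$, and
\begin{gather}
  \lambda_f(m)\lambda_f(n)
  =\sum_{d\mid(m,n),\ q\nmid d}\lambda_f(mn/d^2),\label{eq-hecke}\\
  f(-1/(qz))=\pm qz^2f(z),\label{eq-fricke}\\
  L(f,s)=\frac{(2\pi)^{s+1/2}}{\Gamma(s+1/2)}
  \int_0^{\infty}f(iy)y^{s+1/2}\,\frac{dy}{y}\qquad(s\in\Cc).
  \label{eq-mellin}
\end{gather}
Put $x_f=(\lambda_f(p))_p\in\Omega$. For $\Reel(s)>1$, the Euler
product of $L(f,s)$ is that of $Z(x_f,s)$, except that its factor at
$q$ is $(1-\lambda_f(q)q^{-s})^{-1}$.

Everything we need about the family as a whole comes from one estimate.

\begin{lemma}\label{lm-trace}
  For all $n\geq1$, we have, with an absolute implied constant,
  $$
  \expect_q(\lambda_f(n))=\frac{\sq(n)}{\sqrt n}
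  +O\Bigl(\frac{\tau(n)\sqrt n}{q}\Bigr).
  $$
\end{lemma}

\begin{proof}
  If $q\mid n$, then $\lambda_f(n)=\lambda_f(q)\lambda_f(n/q)$ and
  $n^{-1/2}$ are both bounded in modulus by
  $\tau(n)q^{-1/2}\leq\tau(n)\sqrt n/q$, which suffices.

  If $q\nmid n$, Eichler's trace formula (see~\cite[Prop.~1.9 and
  \S5]{gross}) states that
  $$
  \sqrt n\sum_{f\in S_2(q)^*}\lambda_f(n)
  =\frac{q-1}{12}\sq(n)-\sigma_1(n)+\sum_{t^2<4n}H_q(4n-t^2).
  $$
  Here $t$ runs over integers, $H$ is the Hurwitz class number, and
  $H_q(\Delta)=\frac12\bigl(1-(\frac{-\Delta_0}{q})\bigr)H(\Delta_0)$
  for $\Delta=q^{2j}\Delta_0$ with $q^2\nmid\Delta_0$. We only use that
  $0\leq H_q(\Delta)\leq H(\Delta)$. The trace formula in level $1$ is
  the Kronecker--Hurwitz relation\footnote{Both formulas also follow
    from~\cite[Th.~3]{popa}. They are combined in a similar way to
    count loops in isogeny graphs; see~\cite{ghantous}.}
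  $$
  \sum_{t^2<4n}H(4n-t^2)
  =2\sigma_1(n)-\sum_{d\mid n}\min(d,n/d)+\frac{\sq(n)}{6},
  $$
  whose right-hand side is at most $2\sigma_1(n)$. Therefore
  $$
  \Bigl|\sqrt n\sum_{f\in S_2(q)^*}\lambda_f(n)
  -\frac{q-1}{12}\sq(n)\Bigr|\leq\sigma_1(n)\leq n\tau(n).
  $$
  The case $n=1$ shows that $|S_2(q)^*|$ is within $1$ of $(q-1)/12$.
  It remains to divide by $\sqrt n\,|S_2(q)^*|$.
\end{proof}

The first consequence is well known (compare~\cite{serre}).

\begin{proposition}[Local equidistribution]\label{pr-local}
  As $q\to+\infty$, the $\Omega$-valued random variables $x_f$ converge
  in law to $Y$.
\end{proposition}

\begin{proof}
  The functions $a_n(x)=\prod_{p^\nu\|n}U_\nu(x_p)$ span the
  polynomials in the coordinates, which are dense in $C(\Omega)$. For
  $q>n$ we have $a_n(x_f)=\lambda_f(n)$. Lemma~\ref{lm-trace}
  and~(\ref{eq-moments}) thus give
  $\expect_q(a_n(x_f))\to\sq(n)/\sqrt n=\expect(a_n(Y))$.
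\end{proof}

\begin{proposition}[Local boundedness]\label{pr-bound}
  For every compact subset $K$ of the half-plane $\Reel(s)>1/2$, we
  have $\expect_q(\max_{s\in K}|L(f,s)|)\ll_K1$.
\end{proposition}

\begin{proof}
  Put $g_f(y)=y|f(iy)|$. We claim that, for every $\delta>0$,
  \begin{equation}\label{eq-claim}
    \expect_q(g_f(y))\ll_\delta y^{-\delta}e^{-y}\qquad(y>0).
  \end{equation}
  The right-hand side is decreasing, and $g_f(y)=g_f(1/(qy))$
  by~(\ref{eq-fricke}), so we may assume that $y\geq q^{-1/2}$. For
  $y\geq1$, the Fourier expansion gives $f(iy)\ll e^{-2\pi y}$, which
  is enough. Suppose then that $q^{-1/2}\leq y\leq1$.
  By~(\ref{eq-hecke}), Lemma~\ref{lm-trace} and the divisor bound,
  $$
  \expect_q(\lambda_f(m)\lambda_f(n))
  \ll_\delta(mn)^{\delta/2}\Bigl(\sq(mn)+\frac{\sqrt{mn}}{q}\Bigr).
  $$
  We insert this in the expansion of $f(iy)^2$. There are
  $\tau(k^2)\ll_\delta k^\delta$ pairs $(m,n)$ with $mn=k^2$, and each
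  has $m+n\geq2k$. Hence
  \begin{align*}
    \expect_q(g_f(y)^2)
    &\ll_\delta y^2\sum_{k\geq1}k^{1+2\delta}e^{-4\pi ky}
      +\frac{y^2}{q}\Bigl(\sum_{n\geq1}n^{1+\delta/2}e^{-2\pi ny}\Bigr)^2\\
    &\ll_\delta y^{-2\delta}+\frac{y^{-\delta}}{qy^2}\ll y^{-2\delta},
  \end{align*}
  and~(\ref{eq-claim}) follows by the Cauchy--Schwarz inequality.

  Now choose $0<a<b$ such that $a\leq\Reel(s)-1/2\leq b$ on $K$.
  By~(\ref{eq-mellin}) and~(\ref{eq-claim}) with $\delta=a/2$, we get
  \[
    \expect_q\Bigl(\max_{s\in K}|L(f,s)|\Bigr)
    \ll_K\int_0^\infty(y^a+y^b)\,y^{-a/2}e^{-y}\,\frac{dy}{y}\ll_K1.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-limit}]
  Let $(K_j)_{j\geq1}$ be an exhaustion of the half-plane by compact
  sets, and let $C_j$ be the bound that Proposition~\ref{pr-bound}
  gives for $K_j$. For $\eta>0$, the set
  $$
  \Bigl\{F\in\hol : \max_{K_j}|F|\leq2^jC_j/\eta
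  \text{ for all }j\geq1\Bigr\}
  $$
  is compact by Montel's Theorem. By Markov's inequality, it contains
  $L(f,\cdot)$ with probability at least $1-\eta$, for every $q$. So
  the laws of the pairs $(x_f,L(f,\cdot))$ in $\Omega\times\hol$ are
  tight. By Prokhorov's Theorem~\cite[Th.~6.1]{bill}, every sequence of
  primes $q\to+\infty$ has a subsequence along which these pairs
  converge in law, say to $(X,F)$. Proposition~\ref{pr-local} shows
  that $X$ has the law of $Y$. It is therefore enough to prove that
  $F=Z(X,\cdot)$ almost surely.

  Fix a rational $s\in[2,3]$. The product $Z(x,s)$ converges uniformly
  for $x\in\Omega$, so the map $(x,G)\mapsto G(s)-Z(x,s)$ is continuous
  on $\Omega\times\hol$. Its value at $(x_f,L(f,\cdot))$ is
  $O(q^{-2})$, because the two Euler products differ only at $q$. It
  follows that $F(s)=Z(X,s)$ almost surely. Thus, almost surely, $F$
  and $Z(X,\cdot)$ are elements of $\hol$ that agree at all rational
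  points of $[2,3]$, and so they are equal.
\end{proof}

\section{Proof of Theorem~\ref{th-support}}\label{sec-support}

The distribution of the primes enters only through the next lemma.

\begin{lemma}\label{lm-decay}
  Let $\rho\colon[0,+\infty)\to\Rr$ be smooth, with
  $|\rho^{(k)}(u)|\leq1$ for all $k\geq0$ and $u\geq0$. If
  $\sum_p|\rho(\log p)|<+\infty$, then $\rho(u)\ll_{\rho,b}e^{-bu}$ for
  every $b<1$.
\end{lemma}

\begin{proof}
  Fix $\eta>0$ and put $\delta=e^{-1/\eta}/3$; implied constants may
  depend on $\rho$ and $\eta$. By the Prime Number Theorem, for $v$
  large the interval $[v,v+\delta]$ contains $\gg e^v/v$ of the numbers
  $\log p$. At one of them we must have $|\rho|\ll ve^{-v}$. So for $u$
  large we can choose points
  $$
  u_j\in[u+2j\delta,\,u+(2j+1)\delta]\quad\text{with}\quad
  \rho(u_j)\ll ue^{-u},
  $$
  uniformly for $j\geq1$. They satisfy $|u-u_j|\leq3j\delta$ and
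  $|u_i-u_j|\geq|i-j|\delta$. For $k\geq1$, Lagrange's interpolation
  formula with remainder gives some $\xi\in[u,u_k]$ such that
  $$
  \rho(u)=\sum_{j=1}^k\rho(u_j)
  \prod_{\substack{1\leq i\leq k\\ i\neq j}}\frac{u-u_i}{u_j-u_i}
  +\frac{\rho^{(k)}(\xi)}{k!}\prod_{j=1}^k(u-u_j).
  $$
  The coefficient of $\rho(u_j)$ has modulus at most
  $\prod_{i\neq j}3i/|i-j|=3^{k-1}\binom kj$, and the last term has
  modulus at most $(3\delta)^k=e^{-k/\eta}$. Taking
  $k=\lceil\eta u\rceil$, we obtain
  $$
  \rho(u)\ll6^kue^{-u}+e^{-k/\eta}\ll6^{\eta u}ue^{-u}.
  $$
  Since $\eta$ can be arbitrarily small, the lemma follows.
\end{proof}

Let $D$ be as in Theorem~\ref{th-support}, with center $s_0$ and radius
$r$. On $\bar D$ we have $|s|\leq R$, where $R=s_0+r<1$. Let $B$ be the
real Banach space obtained as the closure of $\Rr[s]$ in $C(\bar D)$.
By Taylor expansion at $s_0$, it contains every function that is
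holomorphic on a larger concentric disc and real on its real diameter.
In particular, it contains $\ell_p(t,\cdot)$, and $e^{-us}$ for
$u\in\Rr$.

\begin{lemma}[Density]\label{lm-dense}
  For every $N$, the finite sums $\sum_{p>N}x_pp^{-s}$ with
  $x_p\in[-2,2]$ are dense in $B$.
\end{lemma}

\begin{proof}
  These sums form a convex set. If it is not dense, the Hahn--Banach
  Theorem provides a linear form $\Lambda\colon B\to\Rr$ of norm $1$
  that is bounded above on it. Choosing $x_p=\pm1$ with suitable signs,
  we see that $\sum_p|\Lambda(p^{-s})|<+\infty$. Put
  $$
  c_n=\Lambda((-s)^n),\qquad
  \rho(u)=\Lambda(e^{-us})=\sum_{n\geq0}c_n\frac{u^n}{n!}.
  $$
  Then $|c_n|\leq R^n$, and
  $|\rho^{(k)}(u)|=|\Lambda((-s)^ke^{-us})|\leq1$ for $u\geq0$.
  Consider the functions
  $$
  \int_0^\infty\rho(u)e^{-zu}\,du\qquad\text{and}\qquad
  \sum_{n\geq0}\frac{c_n}{z^{n+1}}.
  $$
  The first is holomorphic for $\Reel(z)>-1$ by Lemma~\ref{lm-decay},
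  and the second is holomorphic for $|z|>R$. They agree for
  $\Reel(z)>1$, by termwise integration. Since $R<1$, their domains
  cover $\Cc$ and have connected intersection. Together they therefore
  define an entire function, which tends to $0$ at infinity. By
  Liouville's Theorem it vanishes, so all $c_n$ are zero. Hence
  $\Lambda=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-support}]
  Let $h\in B$ and $\eps>0$. By~(\ref{eq-log}), there is $N$ such that
  $$
  \sum_{p>N}\max_{|t|\leq2}\|\ell_p(t,s)-tp^{-s}\|<\eps.
  $$
  By Lemma~\ref{lm-dense}, some finite sum $\sum_{p>N}x_pp^{-s}$ with
  $x_p\in[-2,2]$ is within $\eps$ of
  $h-\sum_{p\leq N}\ell_p(0,\cdot)$. Set $x_p=0$ for all other primes.
  Then, for all large $M$,
  \begin{equation}\label{eq-head}
    \Bigl\|h-\sum_{p\leq M}\ell_p(x_p,\cdot)\Bigr\|<2\eps.
  \end{equation}
  Since $\sum_p\ell_p(Y_p,\cdot)$ converges almost surely, we can fix
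  such an $M$ for which the event
  $\|\sum_{p>M}\ell_p(Y_p,\cdot)\|<\eps$ has positive probability. The
  tuples $(x_p)_{p\leq M}$ satisfying~(\ref{eq-head}) form a non-empty
  open subset of $\prod_{p\leq M}[-2,2]$. As each $\mu_p$ has full
  support, $(Y_p)_{p\leq M}$ lies in this subset with positive
  probability. The two events are independent, so
  $$
  \proba\Bigl(\Bigl\|h-\sum_p\ell_p(Y_p,\cdot)\Bigr\|<3\eps\Bigr)>0.
  $$
  By continuity of the exponential, the support of the law of
  $Z(Y,\cdot)$ in $C(\bar D)$ thus contains $e^h$ for every $h\in B$.

  Finally, for $0<\kappa<1$, the function
  $\varphi_\kappa(s)=\varphi(s_0+\kappa(s-s_0))$ is holomorphic and
  zero-free on the disc $|s-s_0|<r/\kappa$, and positive on its real
  diameter. Hence $\varphi_\kappa=e^h$ for some $h\in B$. As
  $\kappa\to1$, we have $\|\varphi_\kappa-\varphi\|\to0$ by uniform
  continuity. The support is closed, so it contains $\varphi$.
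\end{proof}

\section{Generalizations}\label{sec-general}

The limit theorem of~\cite[Th.~2.1]{kow} is stated for the harmonic
probability measure, which gives $f$ a mass proportional to the inverse
of the Petersson product $\langle f,f\rangle$. Our proof covers this
case as well. The Petersson formula~\cite[Ch.~14]{ik} reads
$$
\frac1{4\pi}\sum_{f\in S_2(q)^*}\frac{\lambda_f(n)}{\langle f,f\rangle}
=\mathbf{1}_{n=1}-2\pi\sum_{c\geq1,\ q\mid c}\frac{S(n,1;c)}{c}
J_1\Bigl(\frac{4\pi\sqrt n}{c}\Bigr).
$$
By Weil's bound $|S(n,1;c)|\leq\tau(c)\sqrt c$ and the inequality
$|J_1(y)|\leq y/2$, the sum over $c$ is $O(\sqrt n\,q^{-3/2})$.
Dividing by the case $n=1$, we find that for large $q$ the harmonic
mean value of $\lambda_f(n)$ is
$\mathbf{1}_{n=1}+O(\sqrt n\,q^{-3/2})$.

We use this in place of Lemma~\ref{lm-trace}.
Proposition~\ref{pr-local} then holds with $\mu_{ST}$ in place of every
$\mu_p$. The proof of Proposition~\ref{pr-bound} is unchanged, since it
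only uses the upper bound
$\expect_q(\lambda_f(n))\ll\sq(n)+\tau(n)\sqrt n/q$. The remaining
arguments require only that the $Y_p$ be independent, with mean $0$ and
support $[-2,2]$. So Theorems~\ref{th-limit} and~\ref{th-support} hold
for the harmonic measure, with $Y_p$ the traces of independent
Haar-distributed matrices in $\SU_2(\Cc)$. Restricting to a compact
subset of the strip $1/2<\Reel(s)<1$ gives~\cite[Th.~2.1]{kow}.

\end{document}
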